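\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\alpha^\vee}

\title[Iwahori Whittaker functions from a geometric series]
{Iwahori Whittaker functions from a geometric series and Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frechette, Friedberg and Gustafsson proved that the Iwahori Whittaker
functions of an unramified group are computed by Demazure--Whittaker
operators, and that these operators generate a Hecke algebra with unequal
parameters. They deduced the Casselman--Shalika formula. We give a short
direct proof of all these results. The recursion already holds for the
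integral over a single root subgroup, where it is a finite geometric series.
Fubini's theorem carries it to the Jacquet integral. We use no intertwining
operator, uniqueness theorem, functional equation or affine Hecke algebra,
and the analytic continuation is a by-product.
\end{abstract}

\maketitle

\section{The theorem}

We follow the conventions of \cite{FFG}.

\subsection*{The group}
Let $F$ be a nonarchimedean local field with uniformizer $\varpi$, and let
$G$ be the group of $F$-points of a connected unramified reductive group. Fix
a maximal split torus $A$ with centralizer $M$, a Borel subgroup $B=MN$ with
modulus character $\delta$, and the opposite unipotent radical $N^-$. Let $K$
be a hyperspecial subgroup whose vertex lies in the apartment of $A$. Let
$J\subset K$ be the Iwahori subgroup that reduces to the \emph{opposite} Borel
subgroup, so that $N^-\cap K\subset J$. Put $\Lambda=X_*(A)$. Elements $y$ of
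the relative Weyl group $W$ are represented in $K$, and $J_y=yJy^{-1}$. The
longest element is $w_0$.

By a \emph{root} we mean a non-divisible relative root. For $\alpha>0$, put
$\eps_\alpha(y)=0$ if $y^{-1}\alpha>0$, and $\eps_\alpha(y)=1$ otherwise. For
simple $\alpha$, the condition $\eps_\alpha(y)=0$ means $s_\alpha y>y$.

Each root $\alpha$ gives a homomorphism into $G$, compatible with the integral
structures, from $\mathrm{SL}_2(F_\alpha)$ or from the unramified
$\mathrm{SU}_3(F_\alpha)$. The second case occurs when $2\alpha$ is a relative
root. Put $d_\alpha=1$ in the first case and $d_\alpha=2$ in the second. The
field $F_\alpha$ is unramified over $F$, and its residue cardinality $q_\alpha$
depends only on the $W$-orbit of $\alpha$. The root groups $N_{\alpha}$ and
$N_{-\alpha}$ are identified with the upper and lower unitriangular matrices.
For $r\in\mathbb Z$, the subgroup $N_{\pm\alpha,r}$ consists of the matrices
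whose off-diagonal corner entry has valuation at least $r$.

Let $\psi$ be an unramified principal character of $N^-$. Thus $\psi$ is
trivial on $N_{-\alpha}$ for non-simple $\alpha>0$, while for simple $\alpha$
it is trivial on $N_{-\alpha,r}$ if and only if $r>-d_\alpha$.

\subsection*{The operators}
Let $R=\C[\Lambda]$, with basis $z^\lambda$, fraction field $\C(\Lambda)$ and
action $wz^\lambda=z^{w\lambda}$. Put
\[
v_\alpha=q_\alpha^{\,1-2d_\alpha},\qquad
p_\alpha=\begin{cases}
1-q_\alpha^{-1}z^{-\av}&\text{if }d_\alpha=1,\\
(1-q_\alpha^{-2}z^{-\av/2})(1+q_\alpha^{-1}z^{-\av/2})&\text{if }d_\alpha=2.
\end{cases}
\]
In \cite{FFG} these are written $(q_\alpha q_{\alpha/2})^{-1}$ and
$\xi_\alpha(\mathbf z^{-1})$. For simple $\alpha$, the Demazure operator and
the Demazure--Whittaker operator on $\C(\Lambda)$ are
\begin{equation}\label{ops}
D_\alpha f=\frac{f}{1-z^{-\av}}+\frac{s_\alpha f}{1-z^{\av}},
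\qquad T_\alpha=p_\alpha D_\alpha-1 .
\end{equation}
Step 1 below checks that $T_\alpha$ is the operator of
\cite[Definition 4.4]{FFG}. The $D_\alpha$ satisfy the braid relations
\cite[Proposition 25.3]{Bump}, so their product $D_{w_0}$ along a reduced word
for $w_0$ does not depend on the word. We use this classical fact only in the
one assertion that mentions $D_{w_0}$.

\subsection*{The Whittaker functions}
The Iwasawa and Bruhat decompositions give
\begin{equation}\label{iwasawa}
G=\bigsqcup_{\mu\in\Lambda,\ y\in W}N\varpi^{-\mu}yJ .
\end{equation}
Define $\Phi_w\colon G\to R$ to be $\delta^{1/2}(\varpi^{-\mu})z^\mu$ on
$N\varpi^{-\mu}wJ$, and $0$ on the cells with $y\ne w$. Evaluated at a point
$z\in\operatorname{Hom}(\Lambda,\C^\times)$, these functions form the standard
basis of the $J$-fixed vectors in the principal series $I(z^{-1})$. The Iwahori
Whittaker functions are
\begin{equation}\label{jacquet}
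\phi_w(g)=\delta^{1/2}(\varpi^{-\lambda})\int_{N^-}\Phi_w(ng)\,\psi(n)^{-1}\,dn
\qquad(g\in N^-\varpi^{-\lambda}K),
\end{equation}
where $\vol(N^-\cap K)=1$. This is the normalization given by the integral in
\cite[Definition 3.1]{FFG}. The spherical Whittaker function is
$\phi_\circ=\sum_w\phi_w$.

The integral converges absolutely, for all $g$, when $z$ lies in a nonempty
open cone \cite[\S3]{Cas}. This fact is needed to define $\phi_w$, and it is
our only analytic input.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] For $y\in W$ and $\lambda\in\Lambda$,
\[
\phi_y(\varpi^{-\lambda}y)=\begin{cases}
\vol(N^-\cap J_y)\,z^\lambda&\text{if }
\langle\alpha,\lambda\rangle\ge-\eps_\alpha(y)\text{ for all simple }\alpha,\\
0&\text{otherwise.}\end{cases}
\]
\item[(b)] For all $g\in G$ and $w\in W$, the value $\phi_w(g)$ is a Laurent
polynomial in $z$. For simple $\alpha$,
\[
\phi_{s_\alpha w}(g)=\begin{cases}
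T_\alpha\,\phi_w(g)&\text{if }s_\alpha w>w,\\
T_\alpha^{-1}\phi_w(g)&\text{if }s_\alpha w<w.\end{cases}
\]
\item[(c)] The $T_\alpha$ satisfy the braid relations of $W$ and
$T_\alpha^2+(1-v_\alpha)T_\alpha=v_\alpha$. They generate the finite Hecke
algebra with parameters $v_\alpha$.
\item[(d)] Let $T_w$ be the product of the $T_\alpha$ along a reduced word for
$w$, and let $\Delta=\prod_{\alpha>0}p_\alpha$. Then
$\sum_{w}T_w=\Delta D_{w_0}$. For dominant $\lambda$, the Casselman--Shalika
formula holds:
\[
\phi_\circ(\varpi^{-\lambda})
=\Delta\sum_{w\in W}w\Biggl(\frac{z^\lambda}{\prod_{\alpha>0}(1-z^{-\av})}\Biggr).
\]
\end{enumerate}
\end{theorem}

Parts (a), (b) and (c) are Proposition 3.4, Theorem 4.8 and Theorem 4.11 of
\cite{FFG}, and (d) comprises Theorems 5.5 and 5.6 there. Together they give
every value of every $\phi_w$:
\[
\phi_w(n\varpi^{-\lambda}yj)=\psi(n)\,T_wT_y^{-1}\,\phi_y(\varpi^{-\lambda}y)
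\qquad(n\in N^-,\ j\in J).
\]

\section{Earlier proofs and what is new}

The spherical formula in this generality is due to Casselman and Shalika
\cite{CS}. Operators of this kind with unequal parameters go back to Lusztig
\cite{Lus}. We know of three earlier approaches to the theorem or to parts of
it.

\emph{Intertwining operators.} For split groups, Brubaker, Bump and Licata
\cite{BBL} found the recursion, and Brubaker, Buciumas, Bump and Gustafsson
\cite{BBBG} computed all values. The extension in \cite{FFG} is the only
earlier proof of the full theorem that we know. These papers compose the
Whittaker functional with an intertwining operator and compute the result in
two ways. They quote Casselman's formula for that operator on the $\Phi_w$
\cite[Theorem 3.4]{Cas} and the functional equation
\cite[Proposition 4.3]{CS}. Those results rest on the construction of the
intertwining operators, the computation of the $c$-function, the uniqueness
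and continuation of the Whittaker functional, and a rank-one Whittaker
integral.

\emph{Integrals, without uniqueness.} Patnaik \cite{Pat} and
Patnaik--Pusk\'as \cite{PP} prove the recursion at dominant torus elements for
split simply connected groups, and for loop groups and covers. They use
intertwining and averaging operators. Closest in spirit to our proof is
\cite[Appendix A]{Pat}, which sketches another argument for split groups and
dominant torus elements. It first rewrites the function by an integral formula
of Harish-Chandra type, and then follows Macdonald's method for spherical
functions.

\emph{Affine Hecke algebras.} Gurevich--Karasiewicz \cite{GK} and Luo
\cite{Luo1,Luo2} obtain the spherical formula for unramified groups from the
Bernstein presentation and the module structure of the Gelfand--Graev
representation. Luo builds on \cite{BBF,ChS}. This method determines the
spherical function up to a scalar, and does not evaluate the integrals
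\eqref{jacquet}.

\smallskip
What is new here is the proof of (b), on which (c) and (d) depend. It has two
parts.
\begin{enumerate}
\item The recursion holds at every $g\in G$ when one integrates over
$N_{-\alpha}$ alone (Step 3).
\item Once its denominator is cleared, the recursion is a finite linear
relation among coefficients. It therefore passes through the remaining
integration with no analytic continuation, and it proves polynomiality at the
same time (Step 4).
\end{enumerate}
Of the tools listed above, only the rank-one integral remains, and we compute
it in full. We use no result of \cite{FFG} and no theorem about Whittaker
functionals or Hecke algebras of $G$.

Several ideas are borrowed. Integrating first over a simple root subgroup goes
back to Jacquet \cite{Jac}. We treat $z$ as a formal variable, as in
\cite{HKP}. The two cases in Step 3 are a form of the folding rule for alcove
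walks \cite{PRS}. Deducing the braid relations from the recursion is the idea
of \cite{BBL}. The comparison of $w_0$-coefficients in Step 6 is the argument
of \cite[\S5.5]{Mac}, \cite{CGP} and \cite{FFG}.

\section{The structure theory used}

We need only standard decompositions (see \cite[\S1]{Cas} and
\cite[\S3]{Tits}) and two matrix identities.

Multiplying \eqref{iwasawa} on the left by $w\in W$ shows that it also holds
with $wNw^{-1}$ in place of $N$. The Iwahori factorization says that
\begin{equation}\label{iwahori}
J_y=(B\cap J_y)(N^-\cap J_y),\qquad
N^-\cap J_y=\prod_{\alpha>0}N_{-\alpha,\eps_\alpha(y)},\qquad
N\cap J_y=\prod_{\alpha>0}N_{\alpha,1-\eps_\alpha(y)} .
\end{equation}
The corner entry of $N_{-\alpha}$ has weight $-d_\alpha\alpha$. Hence, for
simple $\alpha$, the character
$\chi_\lambda(n)=\psi(\varpi^{-\lambda}n\varpi^{\lambda})^{-1}$ of $N^-$
satisfies
\begin{equation}\label{conductor}
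\chi_\lambda\text{ is trivial on }N_{-\alpha,-r}
\iff r<d_\alpha(\langle\alpha,\lambda\rangle+1).
\end{equation}
In particular, for $\eps\in\{0,1\}$,
\begin{equation}\label{almost}
\chi_\lambda\text{ is trivial on }N_{-\alpha,\eps}
\iff\langle\alpha,\lambda\rangle\ge-\eps .
\end{equation}

When a simple root $\alpha$ is fixed, we drop the subscript from
$s,d,v,p,D,T$ and put
\[
Q=q_\alpha,\qquad h=\av/d,\qquad X=N_{-\alpha},\qquad X_r=N_{-\alpha,-r}.
\]
The groups $X_r$ increase with $r$, and we normalize $\vol(X_0)=1$. The
element $\varpi^h$ is the image of $\operatorname{diag}(\varpi,\varpi^{-1})$
or of $\operatorname{diag}(\varpi,1,\varpi^{-1})$. Let $U\subset N$ and
$U^-\subset N^-$ be the unipotent radicals of the two opposite parabolic
subgroups whose Levi factor has roots $\pm\alpha$. Both are normalized by $X$
and by $s$, and
\[
N=UN_\alpha,\qquad sNs^{-1}=UX,\qquad N^-=XU^-\quad\text{with }dn=dx\,du .
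\]

In $\mathrm{SL}_2$, for $b\neq0$,
\[
\begin{pmatrix}1&0\\b&1\end{pmatrix}=
\begin{pmatrix}1&1/b\\0&1\end{pmatrix}
\begin{pmatrix}0&-1/b\\b&0\end{pmatrix}
\begin{pmatrix}1&1/b\\0&1\end{pmatrix}.
\]
For $\mathrm{SU}_3$ we use the antidiagonal Hermitian form. The elements of
$X$ are then given by pairs $a,b$ in the unramified quadratic extension of
$F_\alpha$ with $a\bar a+b+\bar b=0$. For $b\ne0$,
\[
\begin{pmatrix}1&0&0\\a&1&0\\b&-\bar a&1\end{pmatrix}=
\begin{pmatrix}1&-\bar a/\bar b&1/b\\0&1&a/b\\0&0&1\end{pmatrix}
\begin{pmatrix}0&0&1/\bar b\\0&-\bar b/b&0\\b&0&0\end{pmatrix}
\begin{pmatrix}1&-\bar a/b&1/b\\0&1&a/\bar b\\0&0&1\end{pmatrix}.
\]
Taking $\val b=-r$ gives, in both cases,
\begin{equation}\label{bruhat}
X_r\smallsetminus X_{r-1}\subset N_\alpha\,\varpi^{rh}(M\cap K)\,s\,N_{\alpha,r}.
\end{equation}

Finally,
\begin{equation}\label{volumes}
\vol(X_r)=\begin{cases}Q^r&\text{if }d=1,\\
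Q^{\,r+2\lfloor r/2\rfloor}&\text{if }d=2,\end{cases}
\qquad\vol(X_{-1})=v,\qquad\delta^{1/2}(\varpi^h)=Q^{-d}.
\end{equation}
The volumes are clear for $d=1$. For $d=2$, recall that the trace of an
unramified extension is surjective on integers. So on $X_r$ the entry $a$
ranges over $\{2\val a\ge-r\}$, a set of measure $Q^{2\lfloor r/2\rfloor}$.
For each such $a$, the entry $b$ ranges over a translate of the set of
trace-zero elements of valuation at least $-r$, which has measure $Q^r$. For
the last formula, conjugation by $\varpi^h$ sends $N_{\alpha,0}$ to
$N_{\alpha,2}$, which has index $Q^{2d}$. It preserves the measure on $U$,
because $s$ normalizes $U$ and inverts $\varpi^h$.

\section{Proof of the theorem}

\subsection*{Step 1: the quadratic relation}
Fix a simple root $\alpha$. With $m=\langle\alpha,\lambda\rangle$, formula
\eqref{ops} gives
\begin{equation}\label{Dmon}
Dz^\lambda=z^\lambda\,\frac{1-z^{-(m+1)\av}}{1-z^{-\av}}\in R .
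\end{equation}
Thus $D1=1$ and $Dz^{-\av}=-1$, and $Dz^{-\av/2}=0$ when $d=2$. Therefore
$Dp=1+v$. Substituting this in \eqref{ops} gives
\[
T=\frac{p}{1-z^{\av}}\,s-\Bigl(\frac{s(p)}{1-z^{\av}}-v\Bigr),
\]
which is the definition in \cite{FFG}. The operator $D$ takes $s$-invariant
values and is linear over $s$-invariant functions, so $(pD)^2=(1+v)\,pD$. This
is the quadratic relation, which we can write as
\begin{equation}\label{inverse}
vT^{-1}=pD-v .
\end{equation}
In particular, both $T$ and $T^{-1}$ preserve $R$.

\subsection*{Step 2: proof of (a)}
The substitution $n\mapsto\varpi^{-\lambda}n\varpi^\lambda$ multiplies $dn$ by
$\delta(\varpi^\lambda)$. Hence
\[
\phi_y(\varpi^{-\lambda}y)=z^\lambda\int_{N^-}\Phi_y(ny)\chi_\lambda(n)\,dn .
\]
The integrand vanishes unless $n\in BJ_y=B(N^-\cap J_y)$. Since
$B\cap N^-=1$, this means $n\in N^-\cap J_y$, and then $\Phi_y(ny)=1$. We are
left with the integral of the character $\chi_\lambda$ over the compact group
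$N^-\cap J_y$. Now (a) follows from \eqref{iwahori} and \eqref{almost}.

\subsection*{Step 3: one root subgroup}
From now on we integrate $R$-valued functions \emph{coefficient by
coefficient}. The result is a formal sum $\sum_{\mu\in\Lambda}c_\mu z^\mu$,
possibly infinite. Such sums can be multiplied by elements of $R$, and $W$
acts on them. Given $w$, we write $T^{\pm1}$ for $T$ if $sw>w$ and for
$T^{-1}$ if $sw<w$.

\begin{lemma}
For all $g\in G$ and $w\in W$, the integral
$I_w(g)=\int_X\Phi_w(xg)\psi(x)^{-1}\,dx$ exists and lies in $R$, and
$I_{sw}(g)=T^{\pm1}I_w(g)$.
\end{lemma}

\begin{proof}
Apply \eqref{iwasawa} with $sNs^{-1}=UX$ in place of $N$, and write
$g=ux'\varpi^{-\lambda}yj$ with $u\in U$, $x'\in X$ and $j\in J$. We may drop
$j$. We may also drop $u$, because $X$ normalizes $U\subset N$. Translating
and then conjugating the variable $x$ gives
\[
I_w(g)=Cf_w,\qquad f_w=z^\lambda\int_X\Phi_w(xy)\chi_\lambda(x)\,dx ,
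\]
where the constant $C\in\C^\times$ does not depend on $w$. It suffices to
prove the assertions for the $f_w$.

Let $\eps=\eps_\alpha(y)$. By \eqref{iwahori} there are two cases for
$x\in X$.
\begin{itemize}
\item If $x\in X_{-\eps}$, then $x\in J_y$, so $xy\in yJ$.
\item Otherwise $x\in X_r\smallsetminus X_{r-1}$ for some $r\ge1-\eps$. Then
$N_{\alpha,r}\subset J_y$, so $xy\in N\varpi^{rh}syJ$ by \eqref{bruhat}.
\end{itemize}
Hence $f_w=0$ unless $w\in\{y,sy\}$. Put
$t=\delta^{1/2}(\varpi^h)z^{-h}=Q^{-d}z^{-h}$. The sum
$(\Phi_y+\Phi_{sy})(xy)$ equals $1$ on $X_0$, and equals $t^r$ on
$X_r\smallsetminus X_{r-1}$ for $r\ge1$. In terms of indicator functions,
\[
\Phi_y(xy)=\mathbf 1_{X_{-\eps}}(x),\qquad
(\Phi_y+\Phi_{sy})(xy)=(1-t)\sum_{r\ge0}t^r\,\mathbf 1_{X_r}(x).
\]
Each coefficient has compact support, so the integrals exist. Moreover,
$\int_{X_r}\chi_\lambda$ equals $\vol(X_r)$ if $\chi_\lambda$ is trivial on
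$X_r$, and equals $0$ otherwise.

Let $m=\langle\alpha,\lambda\rangle$. If $m<-\eps$, then by \eqref{almost} the
character $\chi_\lambda$ is nontrivial on $X_{-\eps}$, hence on every $X_r$
with $r\ge0$. In that case all the $f_w$ vanish. If $m\ge-\eps$, then
\eqref{conductor} and \eqref{volumes} give $f_y=v^\eps z^\lambda$ and
\[
f_y+f_{sy}=z^\lambda(1-t)\sum_{0\le r<d(m+1)}t^r\vol(X_r)
=p\,z^\lambda\sum_{k=0}^{m}z^{-k\av}=pDz^\lambda .
\]
For $d=1$, the middle equality holds because $t^k\vol(X_k)=z^{-k\av}$ and
$p=1-t$. For $d=2$, it holds because the terms $r=2k$ and $r=2k+1$ add up to
$(1+Qt)z^{-k\av}$, and $p=(1-t)(1+Qt)$. The last equality is \eqref{Dmon};
when $m=-1$, both sides are zero.

If $\eps=0$, then $sy>y$ and $f_{sy}=(pD-1)z^\lambda=Tf_y$. If $\eps=1$, then
$sy<y$ and $f_{sy}=(pD-v)z^\lambda=T^{-1}f_y$ by \eqref{inverse}. This proves
the identity for $w=y$. The identity for $w=sy$ is equivalent to it, and for
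all other $w$ both sides vanish.
\end{proof}

\subsection*{Step 4: proof of (b)}
Let $z_0$ be any point in the cone of convergence, and put
$\|\sum c_\mu z^\mu\|=\sum|c_\mu z_0^\mu|$. Each value of $\Phi_w$ is a scalar
times a monomial, so absolute convergence at $z_0$ says exactly that
$\int_{N^-}\|\Phi_w(ng)\|\,dn<\infty$. Thus \eqref{jacquet} exists coefficient
by coefficient and defines a formal sum $\phi_w(g)$ of finite norm. Its value
at $z_0$ is the usual integral. Fubini's theorem, applied to each coefficient,
gives
\begin{equation}\label{fubini}
\phi_w(g)=\delta^{1/2}(\varpi^{-\lambda})\int_{U^-}I_w(ug)\,\psi(u)^{-1}\,du
\qquad(g\in N^-\varpi^{-\lambda}K).
\end{equation}

By \eqref{ops} and \eqref{inverse}, the operator $S=(1-z^{\av})T^{\pm1}$ has
the form $e+e's$ with $e,e'\in R$. So $S$ acts on all formal sums, and each
coefficient of $Sf$ is a fixed finite linear combination of coefficients of
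$f$. Hence $S$ commutes with the integral in \eqref{fubini}, as does
multiplication by $1-z^{\av}$. The Lemma now gives
\begin{equation}\label{cleared}
(1-z^{\av})\,\phi_{sw}(g)=S\,\phi_w(g).
\end{equation}

Suppose that $\phi_w(g)\in R$. Then $f=\phi_{sw}(g)-T^{\pm1}\phi_w(g)$ has
finite norm, and $(1-z^{\av})f=0$ by \eqref{cleared}. So the coefficients of
$f$ are constant on each coset of $\mathbb Z\av$. The two-sided series
$\sum_{k\in\mathbb Z}|z_0^{\av}|^k$ diverges, so $f=0$. We have shown, for
every simple reflection $s$, that
\[
\phi_w(g)\in R\quad\Longrightarrow\quad\phi_{sw}(g)=T^{\pm1}\phi_w(g)\in R .
\]
To start the induction, write $g=n\varpi^{-\lambda}yj$ with $n\in N^-$ and
$j\in J$. Then $\phi_y(g)=\psi(n)\phi_y(\varpi^{-\lambda}y)$ lies in $R$, by
the computation in Step 2. The simple reflections generate $W$, so (b)
follows.

\subsection*{Step 5: proof of (c)}
Every product of the $T_\alpha$ has the form $\sum_we_w\,w$ with
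$e_w\in\C(\Lambda)$. The dominant elements form a monoid that generates the
group $\Lambda$. So the maps $\lambda\mapsto z^{w\lambda}$, for $w\in W$, are
distinct homomorphisms from this monoid to $\C(\Lambda)^\times$. By linear
independence of characters, the coefficients $e_w$ are determined by the
values of the operator on dominant monomials.

If $w=s_{\alpha_1}\cdots s_{\alpha_k}$ is reduced and $\lambda$ is dominant,
then (a) and (b) give
\begin{equation}\label{word}
T_{\alpha_1}\cdots T_{\alpha_k}z^\lambda=\phi_w(\varpi^{-\lambda}).
\end{equation}
The right side does not depend on the word. This proves the braid relations,
and Step 1 gave the quadratic relations. Finally, $T_w$ is a nonzero multiple
of $w$ plus terms of smaller length. So the $T_w$ are linearly independent,
and the algebra they span is the Hecke algebra itself.

\subsection*{Step 6: proof of (d)}
If an operator $\sum_we_w\,w$ takes $W$-invariant values, then
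$e_{yw}=y(e_w)$ for all $y,w\in W$. Such an operator is therefore determined
by $e_{w_0}$. We apply this to the three operators
\[
\Delta^{-1}\sum_wT_w,\qquad D_{w_0},\qquad
\sum_ww\circ\prod_{\alpha>0}(1-z^{-\av})^{-1}.
\]
The third clearly takes $W$-invariant values. For each simple $\alpha$, the
first two can be written as
\[
(\Delta/p_\alpha)^{-1}D_\alpha\sum_{s_\alpha w>w}T_w
\qquad\text{and}\qquad D_\alpha D_{s_\alpha w_0},
\]
where we used $1+T_\alpha=p_\alpha D_\alpha$. Both $\Delta/p_\alpha$ and the
values of $D_\alpha$ are $s_\alpha$-invariant. So the first two operators also
take $W$-invariant values.

For a reduced word $w_0=s_{\alpha_1}\cdots s_{\alpha_k}$, the roots
$s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$ run once through the positive
roots. By \eqref{ops}, the coefficient of $w_0$ in $D_{w_0}$ is therefore
$\prod_{\alpha>0}(1-z^{\av})^{-1}$, and in $T_{w_0}$ it is $\Delta$ times
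this. No other $T_w$ involves $w_0$. The third operator also has
$w_0$-coefficient $\prod_{\alpha>0}(1-z^{\av})^{-1}$, because $w_0$ exchanges
the positive and negative roots. Hence the three operators are equal.

Summing \eqref{word} over $w$ gives
$\phi_\circ(\varpi^{-\lambda})=\sum_wT_wz^\lambda$, and (d) follows. Replacing
$w$ by $w^{-1}w_0$, and using $1-z^{-\av}=-z^{-\av}(1-z^{\av})$, puts the
formula in the form stated in \cite{FFG}:
\[
\phi_\circ(\varpi^{-\lambda})=\frac{\Delta}{\prod_{\alpha>0}(1-z^{\av})}
\sum_{w\in W}(-1)^{\ell(w)}
\Bigl(\prod_{\alpha>0,\ w\alpha<0}z^{\av}\Bigr)z^{w^{-1}w_0\lambda}.
\]
This completes the proof of the theorem. \qed

\end{document}
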